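# Line defects in fermionic CFTs beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gross–Neveu–Yukawa, Nambu–Jona-Lasinio–Yukawa and chiral Heisenberg models have a conformal line defect sourced by a scalar field. We study it in $4-\varepsilon$ dimensions using the bulk effective action on $H^2\times S^{d-2}$. We obtain in closed form, to order $\varepsilon^2$ and for every transverse spin, the dimensions of the leading-twist defect operators made from the elementary scalars and fermions. For the lowest singlet we reach order $\varepsilon^3$, which also covers the $\mathrm O(N)$ model. We then complete the two-point function of bulk fermions at order $\varepsilon$. The fermion dimensions are shifted by the defect already at first order, which corrects an earlier result. At both supersymmetric fixed points the lowest one equals $3/2$, as required by broken supersymmetry.

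## 1 Introduction

A magnetic field localized on a line is one of the simplest ways to probe a critical point. In the $\mathrm O(N)$ model it flows to a conformal defect that can be studied in $d=4-\varepsilon$ [1, 2]. The same happens in the Gross–Neveu–Yukawa (GNY), Nambu–Jona-Lasinio–Yukawa (NJLY) and chiral Heisenberg (cH) models, which contain $N=1,2,3$ real scalars and $N_f$ Dirac fermions [3, 4].

Barrat, Liendo and van Vliet computed correlators and spectra of these defects to order $\varepsilon$ [5]. The two-loop defect $\beta$-function gives the dimension of the lowest singlet $\hat\phi^1$ to order $\varepsilon^2$ [2, 4, 6]. Beyond two loops, the $\beta$-function has been computed in a limit without bulk loops [7], and the lack of a full three-loop result was noted recently in [8]. To our knowledge, the unprotected operators with transverse spin are known only to order $\varepsilon$, with or without fermions [3, 5, 9–11].

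Less is known about fermionic operators. Their anomalous dimensions were left open in [3], and [5] found that the lowest one keeps its bulk value at order $\varepsilon$. The two-point function of bulk fermions was reduced in [5] to an unsolved double integral, and it is listed as a future problem in [12].

In this work we obtain three results.

1. The dimensions of the leading-twist singlet, vector and fermionic operators of **every transverse spin to order $\varepsilon^2$**, in (3.3), (3.4) and (3.14). The fermionic formula corrects [5] at first order.
2. The dimension of $\hat\phi^1$ **to order $\varepsilon^3$**, in (3.9), and in (3.10) for the $\mathrm O(N)$ model.
3. The **two-point function of bulk fermions** to order $\varepsilon$, in (4.1) and (4.4). It involves only the one-fold integral already present for scalars.

The map to $H^2\times S^{d-2}$ goes back to [13] and was applied to these defects in [2, 3, 7]. The spectrum was read from a quadratic effective action at large $N$ in [2]. At tree level the fermion sees a scalar Coulomb potential, a problem solved in [14] (see also [7]). Our contribution is the exact evaluation of the loop corrections for all spins. We also show that, given known bulk data, one-loop diagrams suffice for all three results. We work order by order in dimensionally regularized perturbation theory, at the fixed point of [2–5].

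Section 2 sets up the effective action and the Feynman rules. Section 3 derives the spectrum and tests it against Ward identities. Section 4 treats the bulk fermion correlator, and Section 5 concludes. The appendices contain spinor conventions, bulk data and the evaluation of all integrals.

## 2 Yukawa CFTs in the background of a line

With Hermitian Euclidean $\gamma$-matrices, the action is

$$
S=\int d^dX\Big[\tfrac12(\partial\phi^a)^2+\bar\Psi(\not\partial+g\Sigma^a\phi^a)\Psi+\frac{\lambda}{4!}(\phi^a\phi^a)^2\Big]+h\int d\tau\,\phi^1 . \tag{2.1}
$$

Here $\Sigma^a$ is $1$ for GNY, $(1,i\gamma^5)$ for NJLY, and a flavor Pauli matrix for cH. In all cases $\operatorname{tr}\mathbb 1=4N_f$, and $\Sigma^1$ squares to one and commutes with $\gamma^\mu$. For each fixed $a$,

$$
\Sigma^a\gamma^\mu\Sigma^a=\gamma^\mu,\qquad \Sigma^a\Sigma^1\Sigma^a=(2\delta^{a1}-1)\Sigma^1 . \tag{2.2}
$$

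We use the $\overline{\rm MS}$ couplings $a_g=g^2/(4\pi)^2$ and $a_\lambda=\lambda/(4\pi)^2$, always at the bulk fixed point:

$$
a_g=\frac{\varepsilon}{2\kappa_1}+O(\varepsilon^2),\qquad a_\lambda=\frac{3\kappa_2\,\varepsilon}{2\kappa_1(N+8)}+O(\varepsilon^2). \tag{2.3}
$$

As in [5], $\kappa_1=2N_f+4-N$ and $\kappa_2=8-2N-\kappa_1+\sqrt{12(N^2-16)+\kappa_1(\kappa_1+12N+48)}$. The next order follows from Appendix B.

The bulk dimensions are $\Delta_\phi=\frac{d-2}2+\gamma_\phi$ and $\Delta_\Psi=\frac{d-1}2+\gamma_\Psi$, with $\gamma_\phi=2N_fa_g$ and $\gamma_\Psi=Na_g/2$ at one loop. We define

$$
\delta=1-\Delta_\phi=(4-N)a_g+O(\varepsilon^2),\qquad \omega=\Delta_\phi(1-\Delta_\phi). \tag{2.4}
$$

Our results involve the harmonic numbers $H_k=\sum_{p\le k}p^{-1}$ and $H_k^{(2)}=\sum_{p\le k}p^{-2}$, together with

$$
Y_k=2H_{2k}-H_k=\psi(k+\tfrac12)-\psi(\tfrac12),\qquad R_k=\sum_{p=1}^k\frac{H_{2p}-H_p}{p}. \tag{2.5}
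$$

### 2.1 Effective action

The defect is a linear source for $\phi^1$. Let $\Gamma$ be the one-particle irreducible (1PI) effective action of the theory *without* the defect. The exact one-point function is a stationary point of $\Gamma$ away from the line. Connected two-point functions are given by the inverse of the Hessian of $\Gamma$ at that point.

Write $X=(\tau,r\,n)$, with $n$ a transverse unit vector. At the defect fixed point $\langle\!\langle\phi^1\rangle\!\rangle=v\,r^{-\Delta_\phi}$, with $v=O(1)$. Dividing the metric by $r^2$ maps flat space to $H^2\times S^{d-2}$ and makes the background constant. It generates the masses

$$
M^2=\frac{\lambda v^2}{6},\qquad m=gv,\qquad m^2=\frac{6a_g}{a_\lambda}M^2 , \tag{2.6}
$$

where $\lambda$ and $g^2$ include the usual factor $(\mu^2e^{\gamma_E}/4\pi)^{\varepsilon/2}$. The field $\phi^1$ has mass squared $3M^2$, the other scalars have $M^2$, and the fermion mass matrix is $m\Sigma^1$.

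The Hessian commutes with the isometries, so we study it on the modes $r^{1/2+\nu}$ times a spherical harmonic. A zero of its determinant is a pole in the spectral representation of the two-point function. It corresponds to a defect primary of dimension $\hat\Delta=\frac12+\nu$.

An $L$-loop vertex with $2p$ scalar legs is $O(\varepsilon^{p-1+L})$. One with two fermion legs and $p$ scalar legs is $O(\varepsilon^{p/2+L})$.

Integration near the defect does not spoil this counting. A cluster of vertices approaching the boundary has measure $dr/r^2$, and in a 1PI graph it is attached to the rest by at least two lines. Lines carrying total spin $s$ decay at least as $r^{s+2}$, while the external mode grows at most as $r^{1/2-|\mathrm{Re}\,\nu|}$. Scalar eigenvalues are therefore analytic for $|\mathrm{Re}\,\nu|<s+\frac32$. For fermions of spin $j=k-\frac12$ the decay is $r^{k+3/2}$, and the strip is $|\mathrm{Re}\,\nu|<k+1$. The leading-twist zeros lie inside these strips, near $\nu=s+\frac12$ and $\nu=k$.

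### 2.2 Kinetic terms

Conformal symmetry fixes the $v$-independent parts of the Hessian to be multiples of $(-\partial^2)^{1-\gamma_\phi}$ and $\not\partial(-\partial^2)^{-\gamma_\Psi}$. Their normalization follows from the one-loop expressions $p^2(1+\gamma_\phi B)$ and $i\not p\,(1+\gamma_\Psi B)$. Here $B=2-\log(p^2/\mu^2)$ is $16\pi^2$ times the renormalized massless bubble.

For a spherical harmonic $\mathcal Y_s$, Fourier transformation gives

$$
(-\partial^2)^a\,r^\beta\mathcal Y_s=4^a\,\frac{\Gamma(\frac{d-1+\beta+s}2)\,\Gamma(\frac{s-\beta}2+a)}{\Gamma(\frac{s-\beta}2)\,\Gamma(\frac{d-1+\beta+s}2-a)}\;r^{\beta-2a}\mathcal Y_s . \tag{2.7}
$$

A mode of a field of dimension $\frac d2-a$ has $\beta=\frac12+\nu-\frac d2+a$.

We choose $\mu=e^{-1-\gamma_E}$ in units of the curvature radius. Differentiating (2.7) at $a=0$ and $d=4$ gives the eigenvalue of the bubble,

$$
B(\nu,s)=\psi(1)+\psi(\tfrac12)-\psi\Big(\frac{s+3/2+\nu}{2}\Big)-\psi\Big(\frac{s+3/2-\nu}{2}\Big). \tag{2.8}
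$$

In particular $B(s+\frac12,s)=-H_s$, and $B$ vanishes on constants.

For $a=1-\gamma_\phi$ we obtain the scalar kinetic term

$$
\begin{aligned}
K&=Z(\nu,s)\big[(s+\Delta_\phi-\tfrac12)^2-\nu^2\big],\\
Z(\nu,s)&=1+\gamma_\phi\Big[\psi(1)+\psi(\tfrac12)-\sum_\pm\psi\Big(\frac{s+5/2\pm\nu}{2}\Big)\Big]+O(\varepsilon^2).
\end{aligned} \tag{2.9}
$$

The position of the zero is exact. At that zero, $Z=1-\gamma_\phi Y_{s+1}+O(\varepsilon^2)$.

For fermions take $\chi_-=(z\cdot n)^{k-1}\zeta$ and $\chi_+=\not n\chi_-$, where $z$ is transverse and null and $\not z\zeta=0$. These have spin $j=k-\frac12$ and orbital angular momenta $k-1$ and $k$. They satisfy

$$
\not\partial\, r^\beta\chi_-=(\beta-k+1)r^{\beta-1}\chi_+,\qquad \not\partial\, r^\beta\chi_+=(\beta+k+d-3)r^{\beta-1}\chi_- .
$$

Combining this with (2.7) at $\beta=\frac12+\nu-\Delta_\Psi$, the kinetic term maps $\chi_\mp$ to $K_\mp\chi_\pm$, where

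$$
\begin{aligned}
K_\mp&=Z_\mp\big[\nu\mp(\Delta_\Psi+j-1)\big],\\
Z_\mp&=1+\gamma_\Psi\Big[\psi(1)+\psi(\tfrac12)-\psi\Big(\frac{k+1\pm\nu}2\Big)-\psi\Big(\frac{k+2\mp\nu}2\Big)\Big]+O(\varepsilon^2).
\end{aligned} \tag{2.10}
$$

At $\nu=k$ this gives $Z_+Z_-=1-Na_gH_{2k}+O(\varepsilon^2)$.

### 2.3 Feynman rules

The renormalized loops are needed only in $d=4$. Two points determine the invariants

$$
x=\cosh\sigma=\frac{\tau_{12}^2+r_1^2+r_2^2}{2r_1r_2},\qquad y=\cos\theta=n_1\cdot n_2 . \tag{2.11}
$$

The volume element is $4\pi^2dx\,dy$. An integral sign without limits means $\int_1^\infty dx\int_{-1}^1dy$, with the $y$-integral done first. On functions of $x$ and $y$,

$$
\nabla^2=\partial_x(x^2-1)\partial_x+\partial_y(1-y^2)\partial_y,\qquad \nabla f\cdot\nabla f'=(x^2-1)f_xf'_x+(1-y^2)f_yf'_y .
$$

Expanding in harmonics on $S^2$, the scalar propagator is

$$
G_M=\frac1{8\pi^2}\sum_{s\ge0}(2s+1)Q_{\alpha_s}(x)P_s(y)=\frac1{8\pi^2}\Big(\frac1{x-y}-M^2\mathcal H+\dots\Big), \tag{2.12}
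$$

where $\alpha_s+\frac12=\sqrt{(s+\frac12)^2+M^2}$. With a dot denoting the derivative with respect to the degree,

$$
\mathcal H=-\sum_{s\ge0}\dot Q_s(x)P_s(y)=\frac12\int_\sigma^\infty\frac{t\,dt}{\sqrt{(\cosh t-x)(\cosh t-y)}},\qquad \nabla^2\mathcal H=-\frac1{x-y}. \tag{2.13}
$$

The integral follows from $Q_\alpha(x)=\int_\sigma^\infty dt\,e^{-(\alpha+1/2)t}(2\cosh t-2x)^{-1/2}$ and the generating function of the $P_s$. In the notation of [5], $\mathcal H=-H(r,w)$, a function first obtained in [9, 10].

For spinors we introduce

$$
W=\frac1{(1+x)(1+y)},\qquad \mathcal U=\frac{W}{\sqrt{r_1r_2}}\big[(r_1+r_2)\not n_1+\tau_{12}\gamma^0\big](\not n_1+\not n_2). \tag{2.14}
$$

As shown in Appendix A, the Dirac operator $D=r^{5/2}\not\partial\,r^{-3/2}$ at the first point obeys

$$
\begin{gathered}
D(F\mathcal U)=(\not\nabla F)\,\mathcal U,\qquad D^2(F\mathcal U)=(\mathcal DF)\,\mathcal U,\\
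\mathcal D=(1+x)\partial_x(x-1)\partial_x-(1+y)\partial_y(y-1)\partial_y=W^{-1}\nabla\cdot W\nabla .
\end{gathered} \tag{2.15}
$$

The functions $q_\alpha=Q_\alpha+Q_{\alpha-1}$ and $e_k=P_k+P_{k-1}$ are eigenfunctions of $(1+x)\partial_x(x-1)\partial_x$, with eigenvalues $\alpha^2$ and $k^2$. They satisfy $(x-1)q_\alpha'\to-1$ as $x\to1$, and $\int_{-1}^1e_ke_l\,dy/(1+y)=2\delta_{kl}/k$. The fermion propagator is therefore

$$
S_m=(-D+m\Sigma^1)\,\mathcal G_m,\qquad \mathcal G_m=\frac{1}{m^2-D^2}=\frac{\mathcal U}{16\pi^2}\sum_{k\ge1}k\,q_{\sqrt{k^2+m^2}}(x)\,e_k(y). \tag{2.16}
$$

The sum equals $\Phi-m^2\Phi_1+O(m^4)$, where

$$
\Phi=\frac{1+y}{x-y},\qquad \Phi_1=-\frac12\sum_{k\ge1}\dot q_k(x)e_k(y),\qquad \mathcal D\Phi_1=-\Phi . \tag{2.17}
$$

Finally, set $u_s=P_s(x)P_s(y)$ and $w_k=e_k(x)e_k(y)$. At $\nu=s+\frac12$ or $\nu=k$, invariant kernels act as follows:

$$
\begin{aligned}
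f(x,y)&:\quad \mathcal Y_s\mapsto \Big(4\pi^2\!\int f\,u_s\Big)\mathcal Y_s,\\
F\,\mathcal U&:\quad \chi_\pm\mapsto\Big(4\pi^2\!\int WF\,w_k\Big)\chi_\pm,\\
f\,(\not\nabla F)\,\mathcal U&:\quad \chi_-\mapsto\Big(-\frac{4\pi^2}{k}\!\int Wf\,\nabla F\cdot\nabla w_k\Big)\chi_+ .
\end{aligned} \tag{2.18}
$$

The first line is the usual spherical transform. It holds for general $\nu$ with $P_s(x)$ replaced by $P_{\nu-1/2}(x)$. The other two are derived in Appendix A.

### 2.4 Defect fixed point

Let $V(v)$ be the effective potential without its quadratic term. By (2.9), the exact stationarity condition is

$$
Z(\tfrac12,0)\,\omega=V'(v)/v . \tag{2.19}
$$

The one-loop part of $V$ is, per unit volume,

$$
\tfrac12\sum_a\operatorname{Tr}\log(1+M_a^2G_0)-\tfrac12\operatorname{Tr}\log(1+m^2\mathcal G_0). \tag{2.20}
$$

At order $v^4$ the scalar term is proportional to $B(\frac12,0)=0$. The fermion term is $N_fm^4A_0/16\pi^2$, where $A_0=\int W\Phi^2=-\pi^2/6$ after renormalization, by (C.4). Solving (2.19) gives

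$$
M^2=\omega\Big[1-2\gamma_\phi+\frac{4\pi^2N_fa_g^2}{a_\lambda}\Big]+O(\varepsilon^3),\qquad m^2=\frac{(4-N)(N+8)}{\kappa_1\kappa_2}\,\varepsilon+O(\varepsilon^2). \tag{2.21}
$$

As a check, we compute the normalized one-point coefficient $a_\phi=v/\mathcal N_\phi$. For our choice of $\mu$, the bulk two-point normalization is $4\pi^2\mathcal N_\phi^2=1+\frac\varepsilon2(\gamma_E+\log\pi)+2\gamma_\phi\log2$. Hence

$$
a_\phi^2=\frac{3\omega}{2a_\lambda}\Big[1+2\delta(1+\log2)+\frac{4\pi^2N_fa_g^2}{a_\lambda}\Big]+O(\varepsilon^2). \tag{2.22}
$$

For $N_f=0$ this is the two-loop result of [2]. For $N=1$ and $N_f\to\infty$ it becomes $\frac38\big[1+\frac{\pi^2-7}{12}\varepsilon\big]$, in agreement with the large-$N_f$ formula (3.17) of [3].

## 3 Dimensions of defect operators

### 3.1 Singlets and vectors with transverse spin

The operators $\partial_\perp^s\hat\phi^1$ and $\partial_\perp^s\hat\phi^{a\neq1}$ are singlets ($S$) and vectors ($V$) of $\mathrm O(N-1)$. Their dimensions solve $K+\Pi_{S,V}=0$, where $\Pi$ is the $v$-dependent part of the Hessian. Up to $O(\varepsilon^2)$ we need the tree-level mass and the one-loop terms of order $v^2$.

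There are three types of diagram.

- The tadpoles are proportional to $B(\frac12,0)$ and vanish.
- The scalar bubbles contain the cubic vertices $\lambda v$ and $\lambda v/3$. They give $-\frac{N+8}3\lambda M^2G_0^2$ for the singlet and $-\frac23\lambda M^2G_0^2$ for the vector.
- The fermion loop is $g^2\operatorname{tr}[\Sigma^aS_m(X_1,X_2)\Sigma^aS_m(X_2,X_1)]$.

By (2.2) and (A.2), the $m^2$ term of the fermion loop is

$$
\frac{16N_fg^2m^2}{(16\pi^2)^2}\,W\big[2\nabla\Phi\cdot\nabla\Phi_1\pm\Phi^2\big],
$$

with the upper sign for the singlet. Define $A_s=\int u_sW\Phi^2$ and $C_s=\int u_sW\nabla\Phi\cdot\nabla\Phi_1$. Then

$$
\begin{aligned}
\Pi_S&=3M^2-\tfrac{N+8}{3}a_\lambda M^2B+4N_fa_gm^2(2C_s+A_s),\\
\Pi_V&=M^2-\tfrac23a_\lambda M^2B+4N_fa_gm^2(2C_s-A_s),
\end{aligned} \tag{3.1}
$$

with $B=-H_s$. In Appendix C we show that

$$
A_s=-\frac{\pi^2}6-H_s+H_s^{(2)},\qquad 2C_s=-\frac{\pi^2}3-H_s-2R_s . \tag{3.2}
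$$

We eliminate $M^2$ using (2.21) and divide by $Z=1-\gamma_\phi Y_{s+1}$. The $\pi^2$ terms cancel, and we find

$$
\boxed{\begin{aligned}
\big(\hat\Delta^S_s-\tfrac12\big)^2={}&\big(s+\Delta_\phi-\tfrac12\big)^2+3\omega+\delta\Big[\frac{N+8}3a_\lambda H_s+3\gamma_\phi(Y_{s+1}-2)\Big]\\
&+4N_fa_gm^2\big[H^{(2)}_s-2H_s-2R_s\big]+O(\varepsilon^3),
\end{aligned}} \tag{3.3}
$$

$$
\boxed{\begin{aligned}
\big(\hat\Delta^V_s-\tfrac12\big)^2={}&\big(s+\Delta_\phi-\tfrac12\big)^2+\omega+\delta\Big[\frac23a_\lambda H_s+\gamma_\phi(Y_{s+1}-2)\Big]\\
&-4N_fa_gm^2\big[H^{(2)}_s+2R_s\big]+O(\varepsilon^3).
\end{aligned}} \tag{3.4}
$$

Here $m^2=6a_g\delta/a_\lambda$ to the required accuracy.

At first order these formulas reproduce [3, 5]. The tilt has $\hat\Delta_0^V=1$. For $\hat\phi^1$ we get $1+2\delta-6\delta^2$, which is also the value implied by the two-loop $\beta$-function of [6].

The displacement operator tests the spin dependence. At $s=1$, (3.3) reads

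$$
\big(\hat\Delta^S_1-\tfrac12\big)^2-\frac94=\delta\Big[-\varepsilon+\frac{N+8}3a_\lambda+8N_fa_g-\frac{48N_fa_g^2}{a_\lambda}\Big]+O(\varepsilon^3). \tag{3.5}
$$

The bracket is the one-loop value of $\beta_\lambda/\lambda$ and vanishes at the fixed point. Thus $\hat\Delta_1^S=2+O(\varepsilon^3)$, although we did not impose this.

### 3.2 The lowest singlet at third order

For $s=0$ we can go one order further without additional loops. Write $V=c_4v^4+c_6v^6+O(\varepsilon^4)$, where $c_4$ includes all loop orders and $c_6=O(\varepsilon^3)$.

Scalar eigenvalues are even in $\nu$, so $\nu=\frac12$ is equivalent to the constant mode. By (2.19),

$$
\Pi_S\big|_{\nu=1/2}=V''(v)=3Z(\tfrac12,0)\,\omega+12c_6v^4+O(\varepsilon^4). \tag{3.6}
$$

The coefficient $c_4$ has dropped out, including its two-loop part.

The zero of $K+\Pi_S$ lies at $\nu=\frac12+2\delta+O(\varepsilon^2)$. The $\nu$-dependence of $\Pi_S$ starts at one loop, which is $O(\varepsilon^2)$. Writing $\hat\Delta=\hat\Delta_0^S$, we obtain

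$$
\hat\Delta(\hat\Delta-1)=2\omega-6\delta^2\,\partial_\nu Z+2\delta\,\partial_\nu\Pi_S+12c_6v^4+O(\varepsilon^4), \tag{3.7}
$$

with derivatives taken at $\nu=\frac12$.

Equations (2.8) and (2.9) give $\partial_\nu B=\pi^2/6$ and $\partial_\nu Z=\gamma_\phi(2-\pi^2/6)$. Equation (C.13) gives $\partial_\nu(2C+A)=\pi^2/3-\zeta(3)$.

The coefficient $c_6$ is the cubic term of (2.20). With $\sum_aM_a^6=(N+26)M^6$ and the traces (C.14), (C.15),

$$
c_6v^6=\frac1{96\pi^2}\Big[(N+26)M^6\,\frac{\pi^4}{16}-4N_fm^6\,\frac{11\pi^4}{720}\Big]. \tag{3.8}
$$

Substitution in (3.7) yields

$$
\boxed{\begin{aligned}
\hat\Delta(\hat\Delta-1)={}&2\Delta_\phi(1-\Delta_\phi)+\delta^2\Big[(\pi^2-12)\gamma_\phi+\Big(\frac{N+26}{48}\pi^4-\frac{N+8}{9}\pi^2\Big)a_\lambda\Big]\\
&+4N_fa_gm^2\Big[\Big(\frac{2\pi^2}3-2\zeta(3)\Big)\delta-\frac{11\pi^4}{360}m^2\Big]+O(\varepsilon^4).
\end{aligned}} \tag{3.9}
$$

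Only the first term requires bulk data beyond one loop, namely the known three-loop value of $\Delta_\phi$ [16].

For $N_f=0$ the derivation holds at any $N$. The bulk input is [17]

$$
\gamma_\phi=\frac{(N+2)\varepsilon^2}{4(N+8)^2}+\frac{(N+2)(272+56N-N^2)\varepsilon^3}{16(N+8)^4}+O(\varepsilon^4).
$$

For the magnetic line in the $\mathrm O(N)$ model we then find

$$
\begin{aligned}
\hat\Delta={}&1+\varepsilon-\frac{3N^2+49N+194}{2(N+8)^2}\,\varepsilon^2\\
&+\Big[3+\frac{(N+2)(13N^2+136N+496)}{8(N+8)^4}-\frac{\pi^2}{12}+\frac{\pi^4(N+26)}{64(N+8)}\Big]\varepsilon^3+O(\varepsilon^4).
\end{aligned} \tag{3.10}
$$

The first line is the result of [2].

### 3.3 Fermions with transverse spin

In the basis $\chi_\mp$, terms of the Hessian that are even in $\gamma$-matrices are diagonal, and odd terms are off-diagonal. The diagonal entries are odd in $v$ and start at $O(\varepsilon^{1/2})$. The off-diagonal entries are even in $v$. Near $\nu=k$ we have $K_-=O(\varepsilon)$ and $K_+=2k+O(\varepsilon)$.

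To obtain the determinant to $O(\varepsilon^2)$, we therefore need the diagonal entries to $O(\varepsilon^{3/2})$ and the correction to $K_-$ at $O(\varepsilon^2)$. Both come from the one-loop self-energy

$$
-g^2\sum_a\Sigma^aS_m\Sigma^a\,G_{M_a}.
$$

Its term linear in $v$ is $-g^2(2-N)\,m\Sigma^1G_0\mathcal G_0$. By (C.8), the eigenvalue of the kernel $G_0\mathcal G_0$ is $-H_k/16\pi^2$. Both diagonal entries are thus

$$
m\Sigma^1\big[1+(2-N)a_gH_k\big]. \tag{3.11}
$$

The term quadratic in $v$ has its mass insertions on either the fermion line or the scalar line. Using $\sum_aM_a^2=(N+2)M^2$, it equals

$$
-\frac{a_g}{8\pi^2}\Big[\frac{Nm^2}{x-y}\not\nabla\Phi_1+(N+2)M^2\,\mathcal H\not\nabla\Phi\Big]\mathcal U .
$$

The integrals required by (2.18) are finite. Appendix C gives

$$
X_k:=\int \frac{W\,\nabla\Phi_1\cdot\nabla w_k}{x-y}=2R_{k-1}-Y_k+\frac{\pi^2}3,\qquad \int W\mathcal H\,\nabla\Phi\cdot\nabla w_k=Y_k . \tag{3.12}
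$$

The determinant vanishes when

$$
\begin{aligned}
&(1-Na_gH_{2k})\big[\nu^2-(\Delta_\Psi+j-1)^2\big]+a_g\big[Nm^2X_k+(N+2)M^2Y_k\big]\\
&\qquad=m^2\big[1+2(2-N)a_gH_k\big]+O(\varepsilon^3).
\end{aligned} \tag{3.13}
$$

Inserting (2.6) and (2.21), we obtain for all $j=k-\frac12$, $k=1,2,\dots$,

$$
\boxed{\begin{aligned}
\big(\hat\Delta^\Psi_j-\tfrac12\big)^2={}&(\Delta_\Psi+j-1)^2+\frac{6a_g}{a_\lambda}\,\omega\,(1+f_k)+O(\varepsilon^3),\\
f_k={}&a_g\big[(4-3N)H_k+3NH_{2k}-2NR_{k-1}-4N_f\big]\\
&-\frac{N+2}6a_\lambda Y_k+\pi^2a_g\Big(\frac{4N_fa_g}{a_\lambda}-\frac N3\Big).
\end{aligned}} \tag{3.14}
$$

In the first line, $\Delta_\Psi$, $\omega$ and $a_g/a_\lambda$ take their two-loop values.

To first order,

$$
\hat\Delta^\Psi_j=\Delta_\Psi+j-\frac12+\frac{(4-N)(N+8)}{(2j+1)\kappa_1\kappa_2}\,\varepsilon+O(\varepsilon^2). \tag{3.15}
$$

The last term comes from the scalar Coulomb exponent $\sqrt{k^2+m^2}$ [14]. It is missing from the $j=\frac12$ result of [5].

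Supersymmetry provides an independent test. The bulk fixed points with $(N,N_f)=(1,\frac14)$ and $(2,\frac12)$ are supersymmetric [15]. The line breaks supersymmetry, because the variation of $\int\phi^1$ is the integral of the lowest defect fermion. That fermion then appears, multiplied by a transverse delta function, in the divergence of a supercurrent of dimension $d-\frac12$. Its dimension must be exactly $\frac32$.

At these two points $4N_f=N$, $a_\lambda=3a_g$ and $\Delta_\Psi=\frac32-\delta$. The $\pi^2$ term of (3.14) vanishes, and $f_1=\frac12(4-N)a_g=\delta/2$. Hence

$$
\big(\hat\Delta^\Psi_{1/2}-\tfrac12\big)^2=(1-\delta)^2+2\delta(1-\delta)\big(1+\tfrac\delta2\big)+O(\varepsilon^3)=1+O(\varepsilon^3). \tag{3.16}
$$

Both the first- and second-order terms cancel, in both models. The value $\hat\Delta^\Psi_{1/2}=\Delta_\Psi$ fails this test at first order.

## 4 Two-point function of bulk fermions

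Up to $O(\varepsilon)$, the defect contributes the terms of order $m$ and $m^2$ in (2.16). These are the $Y$- and $H$-diagrams of [5]. Returning to flat space,

$$
\boxed{\begin{aligned}
&\langle\!\langle\Psi(X_1)\bar\Psi(X_2)\rangle\!\rangle=\langle\Psi(X_1)\bar\Psi(X_2)\rangle+\frac{1}{16\pi^2(r_1r_2)^{3/2}}\Big\{m\Sigma^1\,\frac{1+y}{x-y}\\
&\quad+m^2\,\partial_x\Phi_1\Big[\frac{\tau_{12}}{r_2}\gamma^0+\Big(\frac{r_1}{r_2}-x\Big)\not n_1\Big]+m^2\,\partial_y\Phi_1\,(\not n_2-y\not n_1)\Big\}\,\mathcal U+O(\varepsilon^{3/2}).
\end{aligned}} \tag{4.1}
$$

The first term is the correlator without the defect. The value of $m^2$ is given in (2.21), and $m$ has the sign of $-gh$.

It remains to sum the series (2.17) for the derivatives of $\Phi_1$. The Legendre recurrences give

$$
q_\alpha'+q_{\alpha+1}'=Q_\alpha+2(1+x)Q_\alpha' . \tag{4.2}
$$

The same identity relates $e_s$ and $P_s$, with $e_0=2$. In $\partial_y\Phi_1$ we collect the coefficient of $\dot Q_s(x)$, and in $\partial_x\Phi_1$ that of $P_s(y)$. By (4.2), both sums become derivatives of (2.13).

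The second sum leaves an endpoint term $\frac12\dot q_0'$. To evaluate it, use

$$
(x-1)q_\alpha'=(x^2-1)Q_\alpha'-\alpha(x-1)Q_\alpha,\qquad (x^2-1)Q_\alpha'=-1+\alpha(\alpha+1)\int_1^xQ_\alpha\,dx' .
$$

Differentiating at $\alpha=0$ gives

$$
(x-1)\dot q_0'=\int_1^xQ_0\,dx'-(x-1)Q_0=\log\frac{1+x}2 . \tag{4.3}
$$

We conclude that

$$
\boxed{\begin{aligned}
\partial_x\Phi_1&=\Big[\frac12+(1+x)\partial_x\Big]\mathcal H+\frac{1}{2(x-1)}\log\frac{1+x}2,\\
\partial_y\Phi_1&=\Big[\frac12+(1+y)\partial_y\Big]\mathcal H .
\end{aligned}} \tag{4.4}
$$

The fermionic $H$-diagram is thus a first-order differential operator acting on the scalar function $\mathcal H$, plus a logarithm.

When the points approach the line, $x\to\infty$ and $\Phi_1\simeq\frac12\Phi\log x$. The $H$-diagram then multiplies the free correlator by $-\frac12m^2\log(\tau_{12}^2/r_1r_2)$. This logarithm is the shift $m^2/2$ in (3.15). It shows that the diagram with two defect insertions diverges when its endpoints lie on the line, whereas [5] found it to be finite.

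## 5 Conclusions

We have determined the leading-twist spectrum of the scalar line defect to order $\varepsilon^2$, its lowest singlet dimension to order $\varepsilon^3$, and the bulk fermion two-point function to order $\varepsilon$. The displacement and supersymmetry Ward identities were not used as input, and both are satisfied. Table 1 illustrates the results for the model relevant to graphene.

| Operator | Dimension |
|---|---|
| Fermion, $j=\frac12$ | $\frac32-\frac9{32}\varepsilon-0.072\,\varepsilon^2$ |
| Fermion, $j=\frac32$ | $\frac52-\frac{101}{320}\varepsilon-0.065\,\varepsilon^2$ |
| Vector, $s=1$ | $2-\frac1{15}\varepsilon-0.003\,\varepsilon^2$ |
| Singlet, $s=2$ | $3-\frac1{25}\varepsilon+0.028\,\varepsilon^2$ |

*Table 1: Defect dimensions in the chiral Heisenberg model with $N_f=2$.*

The third-order coefficient in (3.10) is large, so extrapolation to $d=3$ remains rough. For $N\to\infty$, the $[1/1]$ and $[2/1]$ Padé approximants of $\hat\Delta-1$ give $\hat\Delta\approx1.40$ and $1.57$, compared with the large-$N$ value $1.542$ [2]. For $N=1$ they give $1.40$ and $1.72$, compared with the fuzzy-sphere value $1.63(6)$ [18].

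We have not computed the three-loop defect $\beta$-function itself. It depends on the two-loop part of $c_4$, which cancels in (3.6). That coefficient would also give $a_\phi$ at order $\varepsilon^2$. It would be useful, too, to evaluate the self-energies at general $\nu$, since this would give the bulk-to-defect OPE coefficients at second order.

## A Spinor conventions

On $H^2\times S^2$ we have $D=D_H+D_S$, and the two terms anticommute. Let $U$ be spinor parallel transport from $X_2$ to $X_1$. It satisfies the standard identities [19]

$$
\begin{aligned}
D_HU&=\tfrac12\tanh\tfrac\sigma2\,(\not\nabla\sigma)U, & D_H\big[(\not\nabla\sigma)U\big]&=\tfrac12\coth\tfrac\sigma2\;U,\\
D_SU&=-\tfrac12\tan\tfrac\theta2\,(\not\nabla\theta)U, & D_S\big[(\not\nabla\theta)U\big]&=\tfrac12\cot\tfrac\theta2\;U .
\end{aligned} \tag{A.1}
$$

Hence $\mathcal U=U/(\cosh\frac\sigma2\cos\frac\theta2)$ is annihilated by $D_H$ and $D_S$. Moreover $D^2$ acts on $F$ in $F\mathcal U$ as $\partial_\sigma^2+\frac{1}{\sinh\sigma}\partial_\sigma+\partial_\theta^2+\frac1{\sin\theta}\partial_\theta$. This proves (2.15).

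In the rescaled Cartesian frame, $\mathcal U$ is (2.14). Clifford algebra gives

$$
-(\not\nabla\Phi)\,\mathcal U=\frac{2\not X_{12}}{\sqrt{r_1r_2}\,(x-y)^2},
$$

so (2.16) at $m=0$ is the Weyl transform of $\not X_{12}/(2\pi^2X_{12}^4)$, as it should be.

Exchanging the points inverts $U$ and reverses the geodesic tangents. Therefore

$$
\begin{aligned}
\operatorname{tr}\big[(F\mathcal U)_{12}(F'\mathcal U)_{21}\big]&=4W\,FF'\operatorname{tr}\mathbb 1,\\
\operatorname{tr}\big[(\not\nabla F\,\mathcal U)_{12}(\not\nabla F'\,\mathcal U)_{21}\big]&=-4W\,\nabla F\cdot\nabla F'\operatorname{tr}\mathbb 1 .
\end{aligned} \tag{A.2}
$$

The zonal kernel $\mathcal Z=\frac14w_k\,\mathcal U$ has $D_H^2=k^2$ and $D_S^2=-k^2$, and equals one at coincident points. A kernel $F\mathcal U$ is a function of $D_H^2$ and $D_S^2$. Composing it with $\mathcal Z$ and taking the trace at coincident points gives the second line of (2.18).

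An odd kernel has the form $\mathcal K=aD_H+bD_S$, with $a$ and $b$ functions of $D_H^2$ and $D_S^2$. On our modes, $D_H\chi_\mp=\nu\chi_\pm$ and $D_S\chi_\mp=\mp k\chi_\pm$. At $\nu=k$ this gives $\mathcal K\chi_-=k(a-b)\chi_+$. On the other hand, $\operatorname{tr}(\mathcal KD\mathcal Z)(X,X)=k^2(a-b)\operatorname{tr}\mathbb 1$. Evaluating this trace with (A.2) gives the third line.

## B Bulk $\beta$-functions

For $N=1,2,3$, the two-loop results of [15, 16] can be written as

$$
\begin{aligned}
\beta_{a_g}/a_g={}&-\varepsilon+2\kappa_1a_g-\tfrac43(N+2)a_ga_\lambda+\tfrac{N+2}{18}a_\lambda^2-\tfrac12(9N^2-64N+64+48N_f)a_g^2,\\
\beta_{a_\lambda}={}&-\varepsilon a_\lambda+\tfrac{N+8}3a_\lambda^2+8N_fa_ga_\lambda-48N_fa_g^2-\tfrac{3N+14}3a_\lambda^3\\
&-\tfrac43(N+8)N_fa_ga_\lambda^2+4(12-5N)N_fa_g^2a_\lambda+384N_fa_g^3,\\
\gamma_\phi={}&2N_fa_g+\tfrac{N+2}{36}a_\lambda^2-(N+4)N_fa_g^2,\\
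\gamma_\Psi={}&\tfrac N2a_g-\tfrac N8(N+12N_f)a_g^2 .
\end{aligned}
$$

For $4N_f=N\in\{1,2\}$, the flow preserves the line $a_\lambda=3a_g$, on which $\gamma_\phi=\gamma_\Psi$. For Table 1 the fixed point is $a_g=\frac1{10}\varepsilon+0.04830\,\varepsilon^2$ and $a_\lambda=\frac{24}{55}\varepsilon+0.29538\,\varepsilon^2$.

## C Integrals

### C.1 Preliminaries

Set $\tilde q_\alpha=Q_\alpha-Q_{\alpha-1}$, $\tilde e_k=P_k-P_{k-1}$ and $\hat e_k=e_k/(1+x)$. The Legendre recurrences give

$$
\begin{gathered}
(x-1)q_\alpha'=\alpha\tilde q_\alpha,\qquad (x+1)\tilde q_\alpha'=\alpha q_\alpha,\\
(x-1)P_k'=k(P_k-\hat e_k),\qquad (x-1)P_{k-1}'=k(\hat e_k-P_{k-1}).
\end{gathered} \tag{C.1}
$$

The first line also holds for $e_k$ and $\tilde e_k$. We also use $\int_{-1}^1P_s(y)\,dy/(x-y)=2Q_s(x)$, together with the limits $Q_\alpha-Q_0\to\psi(1)-\psi(\alpha+1)$ at $x=1$ and $P_kQ_{k-1}\to1/k$ at infinity.

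The second line of (C.1) implies $(2p+1)P_p=(p+1)\hat e_{p+1}+p\,\hat e_p$. Iterating,

$$
k\,\hat e_k=\sum_{p=0}^{k-1}(-1)^{k-1-p}(2p+1)P_p=\frac12\sum_{|i|<k}(-1)^{k-1-i}(k^2-i^2)\,e_{|i|}. \tag{C.2}
$$

Green's identity gives $\int_1^\infty q_\alpha e_i\,dx/(1+x)=2/(\alpha^2-i^2)$ for $\alpha>i\ge0$. Hence

$$
\begin{gathered}
I_k(\alpha):=\int_1^\infty\frac{q_\alpha\hat e_k}{1+x}dx=\frac1k\sum_{|i|<k}(-1)^{k-1-i}\frac{k^2-i^2}{\alpha^2-i^2},\\
I_k(k)=\frac1k,\qquad -I_k'(k)=\frac2k\sum_{p=1}^{2k-1}\frac{(-1)^{p-1}}p=\frac{2(H_{2k}-H_k)}k+\frac1{k^2}.
\end{gathered} \tag{C.3}
$$

The two-dimensional integrations by parts below have no boundary terms.

- At large $x$, each of $1/(x-y)$, $\mathcal H$, $\Phi/(1+y)$ and $\Phi_1/(1+y)$ expands, up to a logarithm, as $\sum_px^{-1-p}$ times a polynomial in $y$ of degree at most $p$. Legendre orthogonality then makes every flux $O(x^{-1}\log x)$.
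- At $y=\pm1$ the fluxes vanish because of the factor $1-y^2$. In the weighted identities one also uses $\Phi,\Phi_1\propto1+y$.
- At coincident points we subtract from each test function its value there. This removes the delta functions and the local fluxes.

### C.2 Scalar self-energies

The basic decomposition is

$$
W\Phi^2=\frac1{(x-y)^2}-\frac1{(1+x)(x-y)} .
$$

The first term is the scalar bubble and the second is integrable. Since $\mathcal G_0$ and $G_0$ have the same leading singularity in every dimension, no further finite subtraction arises. Thus $A_s=-H_s-T_s$, where $T_s=2\int_1^\infty P_sQ_s\,dx/(1+x)$.

Directly, $T_0=\pi^2/6$. By (C.1),

$$
T_k-T_{k-1}=\frac1k\big[\tilde e_k\tilde q_k\big]_1^\infty=-\frac1{k^2},\qquad\text{so}\qquad A_s=-H_s-\frac{\pi^2}6+H_s^{(2)} . \tag{C.4}
$$

The operator identity $(D\mathcal G_0)(D\mathcal G_0^2)=-\mathcal G_0^2$ holds in $d$ dimensions and gives $C_0=A_0$. For $u$ vanishing at coincident points, Green's identity and (2.17) give

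$$
2\int uW\,\nabla\Phi\cdot\nabla\Phi_1=\int uW\Phi^2+\int W\Phi\Phi_1\,\mathcal Du . \tag{C.5}
$$

Since $\nabla^2u_s=0$, we have $\mathcal Du_s=-[(x-1)\partial_x-(y-1)\partial_y]u_s$. Equation (C.1) then gives $\mathcal D(u_k-u_{k-1})=-k(x-y)\hat e_k(x)\hat e_k(y)$, and therefore

$$
\Phi\,\mathcal Du_s=-\sum_{k=1}^sk\,\hat e_k(x)e_k(y). \tag{C.6}
$$

Only finitely many modes of $\Phi_1$ survive the $y$-integral:

$$
\int W\Phi\Phi_1\,\mathcal Du_s=\sum_{k=1}^sI_k'(k)=-2R_s-H_s^{(2)} . \tag{C.7}
$$

Taking $u=u_s-1$ in (C.5) completes the proof of (3.2).

### C.3 Fermion self-energies

By (2.18), $16\pi^2$ times the eigenvalue of $G_0\mathcal G_0$ is $\frac12\int\hat e_k(x)e_k(y)/(x-y)^2$. We cut off the integral at $x=x_0$. We then subtract the bubble on constants, whose cutoff value is $2Q_0(x_0)$ and whose renormalized value is zero.

Using the Wronskian $(x-1)(e_kq_k'-e_k'q_k)=-2$, we find as $x_0\to1$

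$$
-\int_{x_0}^\infty\hat e_kq_k'\,dx-2Q_0(x_0)=\tfrac12q_k(x_0)-Q_0(x_0)-\tfrac12I_k(k)+o(1)\;\longrightarrow\;-H_k . \tag{C.8}
$$

For (3.12), set $p_k=P_{k-1}(x)P_k(y)$ and $E=(x-1)\partial_x+(y-1)\partial_y$. Then $Ew_k=2k(u_k-u_{k-1})$. Away from coincident points, (C.1) implies

$$
\nabla^2\frac{p_k}{x-y}=-\frac{Ew_k}{(x-y)^2}=W\,\nabla\Phi\cdot\nabla w_k . \tag{C.9}
$$

Combining this with $\mathcal D[(1+y)f]=(1+y)(\nabla^2-E-1)f$ and (C.1) gives

$$
\mathcal D(\Phi\,p_k)=\nabla\frac1{x-y}\cdot\nabla w_k-\Phi\,\mathcal Du_k . \tag{C.10}
$$

In both identities $p_k$ can be replaced by $p_k-1$.

From (C.9), (2.13) and (2.8),

$$
\int W\mathcal H\,\nabla\Phi\cdot\nabla w_k=\int\frac{1-p_k}{(x-y)^2}=-B(k-\tfrac12,k)=Y_k . \tag{C.11}
$$

For $X_k$ we first integrate by parts using $\mathcal Dw_k=0$, and then apply (C.10):

$$
\begin{aligned}
X_k&=-\int W\Phi\Phi_1\,\mathcal Du_k+\int W\Phi^2(p_k-1)\\
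&=2R_k+H_k^{(2)}-Y_k+T_0-2\int_1^\infty\frac{P_{k-1}Q_k}{1+x}\,dx .
\end{aligned} \tag{C.12}
$$

The last term equals $T_k-2\int_1^\infty\hat e_kQ_k\,dx$. For $p<k$ one has $\int_1^\infty P_pQ_k\,dx=1/[(k-p)(k+p+1)]$. Equation (C.2) then gives $\int_1^\infty\hat e_kQ_k\,dx=(H_{2k}-H_k)/k$. Hence $X_k=2R_{k-1}-Y_k+\pi^2/3$.

### C.4 Third-order integrals

At $s=0$ and $\nu=\frac12$, the $\nu$-derivative replaces the zonal function by $u=\log\frac{1+x}2$, for which $\mathcal Du=2/(1+x)$. Expanding $Q_0$ in powers of $2/(1+x)$ gives $\int_1^\infty 2Q_0\,u\,dx/(1+x)=\zeta(3)$.

From (C.1),

$$
\frac{2q_\alpha^2}{(1+x)^2}=\frac{d}{dx}\Big[\frac{x-1}{x+1}q_\alpha^2-\tilde q_\alpha^2\Big],\qquad\text{so}\qquad\int_1^\infty\frac{q_\alpha^2\,dx}{(1+x)^2}=\frac1{2\alpha^2}.
$$

Inserting the mode sums for $\Phi$ and $\Phi_1$, the last term of (C.5) becomes $-\sum_k\partial_k(2k^2)^{-1}=\zeta(3)$. Therefore

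$$
\partial_\nu A=\frac{\pi^2}6-\zeta(3),\qquad 2\,\partial_\nu C=\frac{\pi^2}6 . \tag{C.13}
$$

The operator cubes needed in (3.8) are one half of the second derivatives of (2.12) and (2.16) with respect to the squared mass. At coincident points, the scalar one is

$$
\begin{aligned}
16\pi^2\,G_0^3(X,X)&=\sum_{s\ge0}\Big[\frac{2\psi'(s+1)}{(2s+1)^2}-\frac{\psi''(s+1)}{2s+1}\Big]\\
&=8\sum_{a,b\ \mathrm{odd}}\Big[\frac1{a^2(a+b)^2}+\frac2{a(a+b)^3}\Big]=\frac{\pi^4}{16}.
\end{aligned} \tag{C.14}
$$

Here $a,b>0$, and the bracket symmetrized in $a,b$ equals $1/(2a^2b^2)$. The same symmetrization gives, for each spinor component,

$$
\begin{aligned}
16\pi^2\,\mathcal G_0^3(X,X)&=-\frac14\sum_{k\ge1}\partial_k\frac{\psi'(k)+\psi'(k+1)}{k}\\
&=\frac12\sum_{a,b\ge1}\Big[\frac1{a^2(a+b)^2}+\frac2{a(a+b)^3}\Big]+\frac34\zeta(4)=\frac{11\pi^4}{720}.
\end{aligned} \tag{C.15}
$$
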